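\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\S}{\mathbf S}
\newcommand{\B}{\mathbf B}
\newcommand{\M}{\mathcal M}
\newcommand{\vp}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dist}{dist}

\title[Sharp declipping and unlimited sampling by averaging]{A short proof of sharp stable recovery\\ from clipped and folded measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abdalla, Freeman, Ramos and Taylor proved that $O(\lambda^{-1}\log(1/\lambda)n)$ random spherical measurements, clipped at level $\lambda$, determine every vector in the unit ball of $\R^n$ with the sharp stability constant $c\lambda^{3/2}$. We give a short, self-contained proof. Uniformity over the ball comes from one averaging step of PAC-Bayesian type, which needs only Fubini's theorem and the inequalities of Markov and Jensen. No nets, VC theory or random matrix bounds are used. The same step proves their sharp theorem on folded measurements and their declipping theorem for general distributions.
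\end{abstract}

\maketitle

\section{Introduction}

Many recovery problems ask for a vector to be reconstructed from linear measurements, each of which has passed through a non-injective function. The best known is phase retrieval, where that function is the absolute value. Here we consider two functions which model a sensor of limited range $[-\lambda,\lambda]$. The sensor may \emph{clip} its input or, as in the \emph{unlimited sampling} scheme of Bhandari, Krahmer and Raskar \cite{BKR}, it may \emph{fold} it. The respective outputs are
\[
\Phi_\lambda(s)=\max\{-\lambda,\min\{s,\lambda\}\},
\qquad
\M_\lambda(s)=s-2\lambda\Big\lfloor \frac{s}{2\lambda}+\frac12\Big\rfloor .
\]
Let $\B$ and $\S^{n-1}$ be the Euclidean unit ball and sphere of $\R^n$, and let $X_1,\dots,X_m$ always denote independent copies of a random vector $X$. If $u\in\B$ is observed through the clipped or folded values of $\ip{X_i}{u}$, one would like to know:
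\begin{enumerate}
\item[(I)] how many samples make the recovery of every $u\in \B$ stable;
\item[(II)] how the stability constant depends on $\lambda$;
\item[(III)] which distributions of $X$ may be used.
\end{enumerate}

For clipping, frame-theoretic criteria for injectivity and stability are given in \cite{AFGJR,FH}. Exact recovery from random measurements, when $\lambda$ is large compared to the signal, is treated in \cite{LBDB,FN} and more recently in \cite{SJAT}. For small $\lambda$ most measurements are saturated, and sharp stability in this regime is due to Abdalla, Freeman, Ramos and Taylor \cite{AFRT}. Our purpose is to give a simpler proof of their main theorem, and of two companion theorems. The results are theirs; our contribution is the proofs.

\subsection{Sharp stability for the uniform distribution on the sphere}
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.7]{AFRT}}]\label{thm:clip}
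Let $n\ge2$, let $X$ be uniform on $\sqrt n\,\S^{n-1}$, and let $0<\lambda\le1/2$. If $m\ge C\lambda^{-1}\log(1/\lambda)\,n$, then with probability at least $1-e^{-c\lambda m}$,
\begin{equation}\label{eq:clip}
\Big(\frac1m\sum_{i=1}^m\big|\Phi_\lambda(\ip{X_i}{u})-\Phi_\lambda(\ip{X_i}{v})\big|^2\Big)^{1/2}\ge c\lambda^{3/2}\|u-v\|_2
\quad\text{for all }u,v\in\B .
\end{equation}
Here $C,c>0$ are absolute constants.
\end{theorem}

The proof in \cite{AFRT}, which is the only earlier one known to us, applies Chernoff's inequality at each pair of points of a $\lambda^2$-net and takes a union bound. It must then count the measurements that are spoiled when a vector is rounded to the net. The rounding error can point in any direction, and the count is made with the operator norm bound for sub-gaussian matrices \cite[Theorem 4.6.1]{V}. That bound rests in turn on a second net and on Bernstein's inequality.

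We average over a small ball instead of rounding. The error then points in a \emph{typical} direction, and the identity $\|X_i\|_2=\sqrt n$ is enough to control it, for every realization of the sample. Both nets and the matrix estimate disappear, and the only exceptional event comes from one application of Markov's inequality.

This kind of averaging is an elementary case of the PAC-Bayesian method of McAllester \cite{McA} and of Audibert and Catoni \cite{AC}. We borrow it from the work of Oliveira \cite{O} and Mourtada \cite{Mo} on the least eigenvalue of a sample covariance matrix; the version closest to ours is Mourtada's, which averages over spherical caps. We also keep an idea of \cite{AFRT}, namely to use the measurements for which $\ip{X_i}{u}$ is well inside the range of the sensor and $\ip{X_i}{u-v}$ is not too small. Everything we need from these sources is proved below.

The same averaging step handles folded measurements.

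\begin{theorem}[{\cite[Theorem 1.9]{AFRT}}]\label{thm:fold}
Let $n\ge2$, let $X$ be uniform on $\sqrt n\,\S^{n-1}$, let $\lambda>0$, and put $\mu=\min\{\lambda,1\}$. If $m\ge C\log(2/\mu)\,n$, then with probability at least $1-e^{-cm}$,
\[
\Big(\frac1m\sum_{i=1}^m\big|\M_\lambda(\ip{X_i}{u})-\M_\lambda(\ip{X_i}{v})\big|^2\Big)^{1/2}\ge c\mu\|u-v\|_2
\quad\text{for all }u,v\in\B .
\]
Here $C,c>0$ are absolute constants.
\end{theorem}

This covers both of the ranges $\lambda\ge1/2$ and $\lambda<1/2$ in \cite{AFRT}. The proof there treats close pairs $u,v$ by VC theory and distant pairs by a net. Ours treats all pairs at once.

Our statements differ from the original ones in two small ways. For small $\lambda$, the exponents in the failure probabilities are stated in \cite{AFRT} with a loss of a factor $\log(1/\lambda)$, although the arguments there do not need this loss. Also, the hypothesis $n\ge2$ is implicit in \cite{AFRT}. It is necessary: if $X=\pm1$ and $\lambda\le1/2$, then clipping cannot distinguish $1$ from $1/2$, and folding cannot distinguish $\lambda$ from $-\lambda$.

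\subsection{Stability for general distributions}
If the dependence on $\lambda$ is not tracked, declipping is possible under small ball conditions alone.

\begin{theorem}[{\cite[Theorem 1.1]{AFRT}}]\label{thm:general}
Let $\mathcal V$ be a family of random vectors, of possibly different dimensions. Write $q^+(\delta)$ and $q^-(\delta)$ for the supremum and the infimum of $\P(|\ip{X}{w}|\le\delta)$ over all $X\in\mathcal V$ and all unit vectors $w$, and assume that
\begin{equation}\label{eq:smallball}
\lim_{\delta\to0}q^+(\delta)=0,\qquad q^-(\delta)>0\quad\text{for every }\delta>0 .
\end{equation}
For each $\lambda>0$ there are $C,c>0$, depending only on $\lambda$ and $\mathcal V$, with the following property. If $X\in\mathcal V$ takes values in $\R^n$ and $m\ge Cn$, then with probability at least $1-e^{-cm}$,
\[
\frac1m\sum_{i=1}^m\big|\Phi_\lambda(\ip{X_i}{u})-\Phi_\lambda(\ip{X_i}{v})\big|^2\ge c\|u-v\|_2^2
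\quad\text{for all }u,v\in\B .
\]
\end{theorem}

The original proof uses the uniform law of large numbers for VC classes, a bound on the VC dimension of intersections, and the bounded difference inequality. We show by a pigeonhole argument that the very long measurement vectors may be discarded, even though no moments are assumed. The proof of Theorem \ref{thm:clip} then applies.

Section \ref{sec:prelim} contains the averaging lemma and a standard bound on the marginals of the sphere. Theorems \ref{thm:clip} and \ref{thm:fold} are proved in Section \ref{sec:sharp}, and Theorem \ref{thm:general} in Section \ref{sec:general}. The proof of the main theorem consists of Sections \ref{sec:prelim} and \ref{sec:clip}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Uniform lower bounds by averaging}
We write $\avg_A g$ for the mean of a function $g$ over a set $A$ with respect to Lebesgue measure.

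\begin{lemma}\label{lem:avg}
Suppose that $X$ takes values in $\sqrt n\,\B$. Let $f\colon\R^2\to[0,1]$ be $L$-Lipschitz in each variable, where $L>0$, and set
\[
F(u,w)=\frac1m\sum_{i=1}^m f\big(\ip{X_i}{u},\ip{X_i}{w}\big),\qquad u,w\in\R^n .
\]
If $\vp>0$ and $m\ge 2\vp^{-1}\log(1+L/\vp)\,n$, then with probability at least $1-e^{-\vp m}$,
\[
F(u,w)\ge \tfrac12\,\E F(u,w)-5\vp\qquad\text{for all }u,w\in\B .
\]
In particular, on this event $F\ge\vp$ at every point of $\B\times\B$ where $\E F\ge12\vp$.
\end{lemma}

\begin{proof}
Put $Q=\B\times\B$, $r=\vp/L$ and $D=\frac12\E F-F$. A random variable $Y$ with values in $[0,1]$ satisfies $\E e^{-Y}\le1-\frac12\E Y\le e^{-\E Y/2}$. By independence, $\E e^{mD(z)}\le1$ for each $z\in\R^{2n}$. Hence, by Fubini's theorem and Markov's inequality, with probability at least $1-e^{-\vp m}$ we have
\begin{equation}\label{eq:event}
\avg_{(1+r)Q}e^{mD}\le e^{\vp m}.
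\end{equation}

If $\|x\|_2\le\sqrt n$, rotation invariance gives
\[
\Big(\avg_{h\in r\B}|\ip{x}{h}|\Big)^2\le\avg_{h\in r\B}\ip{x}{h}^2=\frac{\|x\|_2^2}{n}\avg_{h\in r\B}\|h\|_2^2\le r^2 .
\]
So for every $z\in Q$, the mean of $F$ over $z+rQ$ is within $2Lr=2\vp$ of its value at $z$. This is true for every realization of the sample, and therefore also for $\E F$. Thus $D(z)-3\vp\le\avg_{z+rQ}D$. By Jensen's inequality and the inclusion $z+rQ\subset(1+r)Q$, on the event \eqref{eq:event} we get
\[
e^{m(D(z)-3\vp)}\le\avg_{z+rQ}e^{mD}\le\Big(1+\frac1r\Big)^{2n}\avg_{(1+r)Q}e^{mD}\le e^{2\vp m},
\]
where the last step uses the hypothesis on $m$. Hence $D\le5\vp$ on $Q$.
\end{proof}

\subsection{Marginals of the uniform distribution}

\begin{lemma}\label{lem:density}
If $n\ge2$, $X$ is uniform on $\sqrt n\,\S^{n-1}$ and $w\in\S^{n-1}$, then the density $\rho$ of $\ip{X}{w}$ satisfies $\frac1{20}\le\rho\le1$ on $[-1,1]$.
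\end{lemma}

\begin{proof}
For $|s|<\sqrt n$, the density $\rho(s)$ is proportional to $(1-s^2/n)^{(n-3)/2}$. On $I=[-\frac54,\frac54]$ the ratio of its maximum to its minimum is less than $\frac52$. Indeed, this ratio is $\sqrt{32/7}$ if $n=2$, and for $n\ge3$ and $s=\frac54$ it is $(1+\frac{s^2}{n-s^2})^{(n-3)/2}\le e^{25/32}$. Since $\E\ip{X}{w}^2=1$, Chebyshev's inequality gives $\frac9{25}\le\int_I\rho\le1$. As $I$ has length $\frac52$, we obtain $\frac1{20}<\frac{36}{625}\le\rho\le1$ on $I$.
\end{proof}

\section{Sharp declipping and unlimited sampling on the sphere}\label{sec:sharp}

In each proof we bound a single measurement from below by a Lipschitz function $f$, estimate the mean of $f$, and apply Lemma \ref{lem:avg}.

\subsection{Sharp declipping}\label{sec:clip}
For $\lambda>0$, define
\begin{equation}\label{eq:f}
f(a,b)=\lambda^{-2}\min\big\{(\lambda-|a|)_+,\,|b|\big\}^2 .
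\end{equation}
This function takes values in $[0,1]$ and is $(2/\lambda)$-Lipschitz in each variable. Since $\Phi_\lambda$ is nondecreasing and is the identity on $[-\lambda,\lambda]$, for $0\le t\le2$ we have
\[
|\Phi_\lambda(a+tb)-\Phi_\lambda(a)|\ge\min\big\{(\lambda-|a|)_+,\,t|b|\big\}\ge\frac t2\min\big\{(\lambda-|a|)_+,\,|b|\big\}.
\]
For distinct $u,v\in\B$, take $t=\|u-v\|_2$ and $w=(v-u)/t\in\S^{n-1}$. Then for all $x\in\R^n$,
\begin{equation}\label{eq:pointwise}
\big|\Phi_\lambda(\ip{x}{u})-\Phi_\lambda(\ip{x}{v})\big|^2\ge\frac{\lambda^2}{4}\,\|u-v\|_2^2\,f\big(\ip{x}{u},\ip{x}{w}\big).
\end{equation}
This is a Lipschitz form of \cite[Lemma 4.1]{AFRT}.

\begin{proof}[Proof of Theorem \ref{thm:clip}]
Let $F$ be associated with \eqref{eq:f} as in Lemma \ref{lem:avg}. We have $f(a,b)\ge60^{-2}$ when $|a|\le\lambda/2$ and $|b|\ge\lambda/60$. For $u\in\B$ and $w\in\S^{n-1}$, Lemma \ref{lem:density} therefore gives
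\[
60^2\,\E F(u,w)\ge\P\Big(|\ip{X}{u}|\le\frac\lambda2\Big)-\P\Big(|\ip{X}{w}|<\frac\lambda{60}\Big)\ge\frac\lambda{20}-\frac\lambda{30}=\frac\lambda{60}.
\]
Apply Lemma \ref{lem:avg} with $L=2/\lambda$ and $12\vp=60^{-3}\lambda$. Because $\lambda\le1/2$, its condition on $m$ follows from $m\ge C\lambda^{-1}\log(1/\lambda)n$ with a large absolute constant $C$. So with probability at least $1-e^{-\vp m}$ we have $F\ge\vp$ on $\B\times\S^{n-1}$. By \eqref{eq:pointwise}, the square of the left-hand side of \eqref{eq:clip} is then at least
\[
\frac{\lambda^2\vp}{4}\,\|u-v\|_2^2=\frac{\lambda^3}{48\cdot60^3}\,\|u-v\|_2^2\qquad\text{for all }u,v\in\B.\qedhere
\]
\end{proof}

\begin{remark}
The exponent $3/2$ is optimal for any vectors $x_1,\dots,x_m\in\sqrt n\,\S^{n-1}$, by the argument of \cite[Theorem 1.8]{AFRT}. Averaging over $u\in\S^{n-1}$ and using Lemma \ref{lem:density}, one finds a unit vector $u$ with $|\ip{x_i}{u}|\le2\lambda$ for at most $4\lambda m$ indices. If $v=u/2$, only these indices contribute to the sum in \eqref{eq:clip}, and each contributes at most $\lambda^2/4$. The left-hand side is thus at most $2\lambda^{3/2}\|u-v\|_2$.
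\end{remark}

\subsection{Sharp unlimited sampling}
Let $d(s)=\dist(s,\lambda\Z)$. The familiar inequality $d(ks)\le k\,d(s)$, for positive integers $k$, lets us rescale every difference $u-v$ to have length of order one.

\begin{proof}[Proof of Theorem \ref{thm:fold}]
For distinct $u,v\in\B$, put $k=\lfloor2/\|u-v\|_2\rfloor\ge1$ and $w=k(u-v)/2$, so that $\frac12\le\|w\|_2\le1$. Since $\M_\lambda(s)-s\in2\lambda\Z$, for all $x\in\R^n$ we have
\begin{equation}\label{eq:pointwise-fold}
\begin{split}
\big|\M_\lambda(\ip{x}{u})-\M_\lambda(\ip{x}{v})\big|&\ge2\,d\big(\tfrac12\ip{x}{u-v}\big)\\
&\ge\frac2k\,d(\ip{x}{w})\ge\|u-v\|_2\,d(\ip{x}{w}).
\end{split}
\end{equation}

Let $F$ be associated with the function $(a,b)\mapsto\min\{1,d(b)/\mu\}$, which is $(1/\mu)$-Lipschitz. For $|b|\le\frac12$ this function equals $\dist(b/\mu,\Z)$. The latter has period $\mu\le1$ and mean $\frac14$, and whole periods fill at least half of $[-\frac12,\frac12]$. Whenever $\frac12\le\|w\|_2\le1$, the density of $\ip{X}{w}$ is at least $\frac1{20}$ on this interval, by Lemma \ref{lem:density}. Hence $\E F(0,w)\ge\frac1{160}$ for all such $w$.

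Apply Lemma \ref{lem:avg} with $L=1/\mu$ and $12\vp=\frac1{160}$, as we may when $m\ge C\log(2/\mu)n$. With probability at least $1-e^{-\vp m}$ we have $F(0,w)\ge\vp$ for all such $w$, and then \eqref{eq:pointwise-fold} gives
\[
\frac1m\sum_{i=1}^m\big|\M_\lambda(\ip{X_i}{u})-\M_\lambda(\ip{X_i}{v})\big|\ge\vp\mu\|u-v\|_2\qquad\text{for all }u,v\in\B .
\]
The theorem follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Declipping under small ball conditions}\label{sec:general}

Lemma \ref{lem:avg} is stated for bounded vectors. The next lemma shows that the second condition in \eqref{eq:smallball} provides enough of them.

\begin{lemma}\label{lem:truncate}
Let $\lambda,p>0$, and let $X$ be a random vector in $\R^n$ with $\P(|\ip{X}{z}|\le\lambda/6)\ge p$ for all $z\in2\B$. There is $K>0$, depending only on $\lambda$ and $p$, such that
\[
\P\big(|\ip{X}{u}|\le\lambda/2,\ \|X\|_2\le K\sqrt n\big)\ge p/4\qquad\text{for all }u\in\B .
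\]
\end{lemma}

\begin{proof}
Put $J=\lceil2/p\rceil$, $M=2^J\lambda$ and $K=8M/p$. Fix $u\in\B$ and $h\in\S^{n-1}$, and let $N$ be the number of $j\in\{1,\dots,J\}$ with $|\ip{X}{u+2^{-j}h}|\le\lambda/6$. Then $Jp\le\E N\le1+J\,\P(N\ge2)$, so $\P(N\ge2)\ge p/2$. If two indices $j<k$ are counted by $N$, subtraction gives
\[
2^{-k}|\ip{X}{h}|\le(2^{-j}-2^{-k})|\ip{X}{h}|\le\lambda/3,
\]
and hence $|\ip{X}{u}|\le\lambda/6+\lambda/3$. Therefore
\begin{equation}\label{eq:two}
\P\big(|\ip{X}{u}|\le\lambda/2,\ |\ip{X}{h}|\le M\big)\ge p/2 .
\end{equation}

Now take $h$ uniform on $\S^{n-1}$ and independent of $X$, so that \eqref{eq:two} still holds. For fixed $x$ with $\|x\|_2>K\sqrt n$,
\[
\P\big(|\ip{x}{h}|\le M\big)\le\P\big(\sqrt n\,|h_1|\le p/8\big)\le p/4 .
\]
The last inequality follows from Lemma \ref{lem:density} if $n\ge2$, and is trivial if $n=1$. So the event $\|X\|_2>K\sqrt n$ accounts for at most $p/4$ of the probability in \eqref{eq:two}.
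\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Lemma \ref{lem:truncate} applies with $p=q^-(\lambda/12)$; let $K$ be the resulting constant. Choose $0<\theta\le\lambda/2$ with $q^+(\theta)\le p/8$, and let $f$ be as in \eqref{eq:f}. We use Lemma \ref{lem:avg} for the vector $K^{-1}X\,\mathbf 1_{\{\|X\|_2\le K\sqrt n\}}$ and the function $f(Ka,Kb)$, with $L=2K/\lambda$. Since $f(0,0)=0$, the corresponding average is
\[
F(u,w)=\frac1m\sum_{i:\ \|X_i\|_2\le K\sqrt n}f\big(\ip{X_i}{u},\ip{X_i}{w}\big).
\]
We have $f(a,b)\ge(\theta/\lambda)^2$ when $|a|\le\lambda/2$ and $|b|\ge\theta$. Hence, for $u\in\B$ and $w\in\S^{n-1}$,
\[
\E F(u,w)\ge\frac{\theta^2}{\lambda^2}\Big(\frac p4-\frac p8\Big)=:12\vp .
\]
Both $\vp$ and $L$ depend only on $\lambda$ and $\mathcal V$. If $m\ge2\vp^{-1}\log(1+L/\vp)n$, then $F\ge\vp$ on $\B\times\S^{n-1}$ with probability at least $1-e^{-\vp m}$. By \eqref{eq:pointwise}, the theorem holds with $c=\vp\min\{1,\lambda^2/4\}$.
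\end{proof}

\end{document}
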